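\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eop}{\qquad$\Box$\medskip}

\begin{document}

\begin{center}
{\bf $N$--SHEETED COVERINGS OF CURVES AND\\
WEIERSTRASS SEMIGROUPS OF TYPE $(N,\gamma)$:\\
AN ELEMENTARY PROOF OF A THEOREM OF TORRES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $N$ be a prime. Torres proved that a curve of large genus covers a curve of genus $\gamma$ with $N$ sheets and a totally ramified point exactly when one of its Weierstrass semigroups is of type $(N,\gamma)$, and he gave a related criterion in terms of linear systems. His proof rests on the two genus bounds of Castelnuovo. We give a short proof, in every characteristic, that uses only the Riemann--Roch theorem and elementary counting. It also lowers two of the bounds on the genus. One clause of the original statement is false for $\gamma=1$; we correct it and give a counterexample.
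\end{abstract}

\section{Introduction.}

The pole orders of the functions on a curve $X$ that are regular away from a point $P$ form the Weierstrass semigroup $H(P)$. If a covering of degree $N$ is totally ramified at $P$, then $H(P)$ contains $N$ times a Weierstrass semigroup of the covered curve. Torres showed that, when the genus of $X$ is large, the covering can be recovered from $H(P)$. He treated double coverings in [T] and coverings of prime degree in [T1]. Starting from Buchweitz's example, St\"ohr and Torres used these results to produce new numerical semigroups that are not Weierstrass semigroups.

The purpose of this note is to simplify the proof of the main theorem of [T1]. We keep the terminology of that paper.
\medskip

{\bf Definition 1.} A curve is of type $(N,\gamma)$ if it admits a morphism of degree $N$ onto a curve of genus $\gamma$ that is totally ramified at some point.
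\medskip

{\bf Definition 2.} A numerical semigroup $H=\{0=m_0<m_1<\cdots\}$ is of type $(N,\gamma)$ if
\begin{itemize}
\item[(a)] exactly $\gamma$ positive multiples of $N$ lie in $H\cap[N,2N\gamma]$,
\item[(b)] $m_\gamma=2N\gamma$, and
\item[(c)] $(2\gamma+1)N\in H$.
\end{itemize}

The bounds on the genus are the following:
\begin{align}
\rho_1(A,N,\gamma)&=\tfrac12AN(N-1)+N\gamma-N+1,\\
\rho_2(N,\gamma)&=N(2N-1)\gamma-(N-1)(N+2),\\
\rho_3(N,\gamma)&=(2N-1)(N\gamma+N-1),\\
\rho_4(A,u,N,\gamma)&=\tfrac12(N-u-1)\bigl[(A-\gamma-1)(N+u)-2(N\gamma+N-1)\bigr]\notag\\
&\qquad+\rho_3(N,\gamma).
\end{align}

{\bf Theorem A} (Torres [T1]). Let $X$ be a curve of genus $g$ in characteristic $p\ge0$. Let $N$ be a prime, and let $\gamma\ge0$ and $A\ge2\gamma+1$ be integers. Consider the statements:
\begin{itemize}
\item[(i)] $X$ is of type $(N,\gamma)$.
\item[(ii)] $H(P)$ is of type $(N,\gamma)$ for some $P\in X$.
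\item[(iii)] $|ANP|$ is base--point--free of dimension $A-\gamma$ for some $P\in X$.
\end{itemize}
Then:
\begin{itemize}
\item[(A1)] (i) $\Rightarrow$ (ii) if $N\ne p$ and $g>\rho_1(2\gamma,N,\gamma)$, and also if $\gamma\ne1$ and $g>\rho_2(N,\gamma)$.
\item[(A2)] (ii) $\Rightarrow$ (i) if $g>\rho_3(N,\gamma)$.
\item[(A3)] (ii) $\Rightarrow$ (iii) if $g>\rho_1(A,N,\gamma)$.
\item[(A4)] (iii) $\Rightarrow$ (i) if
\begin{gather}
t\nmid A\quad\text{for all integers } t\neq N \text{ with } 2\le t\le \frac{AN}{A-\gamma},\quad\text{and}\\
g>\rho_4(A,u,N,\gamma),\quad\text{where } u=\Bigl\lfloor\frac{N\gamma+N-1}{A-\gamma-1}\Bigr\rfloor .
\end{gather}
For $(A,\gamma)=(1,0)$, where $u$ is undefined, (6) is omitted.
\end{itemize}

In [T1] the system in (iii) is printed as $|AP|$, although the proof there deals with $|ANP|$, and the restriction $t\ge2$ is tacit. The only change of substance is the condition $\gamma\ne1$ in the second clause of (A1). It does not appear in [T1], but the clause is false without it (Remark 3.5 (i)).

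We prove slightly more than is stated. In (A1) the bound $g>\rho_1(2\gamma,N,\gamma)$ suffices for all $\gamma$ and all $p$, including $p=N$. In (A2) it suffices that $g>\rho_3(N,\gamma)-N(N-1)$; an improvement by about $N$ was expected in [T1, Remark 3.11 (iv)]. For $N=2$ our condition is $g\ge6\gamma+2$, a range already reached by Kato, Komeda and Ohbuchi (see [K-O]).

The proof in [T1] uses Castelnuovo's bound for curves in projective space, together with its extension to positive characteristic [R]. It also uses Castelnuovo's inequality for a compositum of fields, Clifford's theorem, and a computation of traces of local expansions. None of these is needed here. Section 2 contains the arithmetic, and reduces (A4) to (A2). In Section 3 a single dimension count gives (A1) and (A3). For (A2) we write down the function field of the covered curve directly, as the stabilizer of a vector space over $K(x)$.

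Several of the ideas have earlier sources. The count in Lemma 3.1 is the classical one behind the inequalities of Riemann and Castelnuovo (cf.\ [St, \S3.11]); it replaces Lemmas 2.1, 3.2 and 3.4 of [T1]. Stabilizers of subspaces are the basic tool in the linear Kneser theorem [H-L-X], and Couvreur and Z\'emor [C-Z] apply them to $K(x)$--subspaces of a function field. The density estimate in Lemma 2.3 is due to Dixmier [D] (see also [L], [H]), and Kiss [Ki] used it to count gaps. Dixmier's proof depends on Kneser's addition theorem, whereas we give a direct one based on Dyson's transform [Dy]. Torres himself used addition theorems as an arithmetical substitute for Castelnuovo's bound when $N=2$ [T2]. No result of these works is assumed below.
\medskip

{\bf Conventions.} Curves are projective, irreducible and non--singular over an algebraically closed field $K$ of characteristic $p\ge0$. We write $K(X)$ for the function field, ${\rm div}_\infty(f)$ for the polar divisor of $f$, and $L(D)$ for the Riemann--Roch space of $D$. A numerical semigroup is a submonoid $H$ of $\N=\{0,1,\dots\}$ with finite complement. The elements of the complement are its gaps, and their number is its genus. By Riemann--Roch, $H(P)$ has the same genus as $X$. We put
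$$H/N:=\{n\in\N: nN\in H\},$$
which is again a numerical semigroup. The letter $N$ always denotes a prime.

\section{Semigroups of type $(N,\gamma)$.}

We begin with a standard fact.
\medskip

{\bf Lemma 2.1.} Let $\Gamma$ be a numerical semigroup.
\begin{itemize}
\item[(i)] If $\Gamma$ has genus $\gamma$, it contains every integer $\ge2\gamma$.
\item[(ii)] If $\Gamma$ has exactly $\gamma$ gaps in $[1,A]$, where $A\ge2\gamma+1$, it has genus $\gamma$.
\end{itemize}

{\bf Proof.} Let $\ell$ be the $j$th gap. The map $n\mapsto\ell-n$ sends $\Gamma\cap[0,\ell]$ into the set of the first $j$ gaps, so $\ell+1\le2j$. Take $j=\gamma$ for (i) and $j=\gamma+1$ for (ii).\eop

{\bf Lemma 2.2.} A numerical semigroup $H$ is of type $(N,\gamma)$ if and only if $H/N$ has genus $\gamma$ and $H\cap[0,2N\gamma]\subseteq N\Z$.

{\bf Proof.} Conditions (a) and (b) give the inclusion. By (a) and (c), $H/N$ has exactly $\gamma$ gaps in $[1,2\gamma+1]$, so its genus is $\gamma$. Conversely, (a) and (c) follow from Lemma 2.1 (i), and so does $2N\gamma\in H$. The inclusion then gives (b).\eop

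The next lemma is needed only for (A4).
\medskip

{\bf Lemma 2.3.} Let $H$ be a numerical semigroup of genus $g$, and let $d=m_r$ with $r\ge1$. If $\gcd(m_1,\dots,m_r)=1$, then $H$ has at least $\min\{d,k(r-1)+1\}$ elements in $[(k-1)d,kd)$ for each $k\ge1$. Consequently
$$g\le\sum_{k\ge1}\max\{0,\ d-1-k(r-1)\}.$$

{\bf Proof.} Let $T_k\subseteq\Z/d\Z$ be the set of residues of $H\cap[(k-1)d,kd)$. We identify $S:=H\cap[0,d)$ with $T_1$; it has $r$ elements and generates $\Z/d\Z$. Since $d\in H$, we have $C:=T_k+S\subseteq T_{k+1}$. By induction it is enough to show that
$$\#T_{k+1}\ge\#T_k+r-1\qquad\text{whenever } C\ne\Z/d\Z .$$
As $S$ generates the group, there are then $c\in C$ and $a\in S$ with $c+a\notin C$. Choose $b\in T_k$ with $c\in b+S$.

For subsets $U\ni0$ and $D\ni e$ of $\Z/d\Z$, Dyson's transform replaces the pair $(U,D)$ by
$$\bigl(U\cap(D-e),\ D\cup(U+e)\bigr).$$
It keeps $0$ in $U$ and preserves $\#U+\#D$. It does not enlarge $U+D$, because $v+(v'+e)=v'+(v+e)\in U+D$ for $v\in U\cap(D-e)$ and $v'\in U$.

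Start with $(U,D)=(S-a,\,T_k+a)$, whose sum is $C$. Apply the transform first with $e=b+a$, which puts $b+S$, and hence $c$, into $D$. Then repeat it as long as some $e\in D$ has $U+e\not\subseteq D$. Each repetition enlarges $D$, so we end with a pair satisfying
$$U+D=D,\qquad c\in D\subseteq C,\qquad a+U\subseteq S,\qquad \#U+\#D=\#T_k+r.$$
It remains to find $\#U-1$ elements of $T_{k+1}$ outside $D$.

Let $G=t\Z/d\Z$, where $t>0$ divides $d$, be the subgroup generated by $U$. Then $D$ is a union of cosets of $G$. It contains $c+G$, and it is disjoint from $c+a+G$ because $c+a\notin C$. Let $z$ be the integer in $[kd,kd+t)$ whose residue lies in $c+G$. Since $c+G\subseteq T_{k+1}$, we have $z\in H$.

The $\#U$ elements $s$ of $a+U\subseteq S$, viewed as integers in $[0,d)$, are congruent to $a$ modulo $t$. So all but the largest satisfy $s+t<d$, and hence $z+s\in H\cap[kd,(k+1)d)$. The residues of these $\#U-1$ numbers $z+s$ are distinct and lie in $c+a+G$, thus outside $D$.\eop

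{\bf Corollary 2.4.} Let $H$ be a numerical semigroup of genus $g$. Suppose that $A\ge2\gamma+1$, $(A,\gamma)\ne(1,0)$, and that (5) and (6) hold. If $m_{A-\gamma}=AN$, then $H$ is of type $(N,\gamma)$ and $g>\rho_3(N,\gamma)$.

{\bf Proof.} Put $q=A-\gamma-1\ge1$ and $B=N\gamma+N-1$. The numbers $a_k:=AN-1-kq=B+(N-k)q$ are non--negative exactly for $k\le N+u$. Summing arithmetic progressions, we get
$$\sum_{k\ge1}\max\{0,a_k\}=(N+u)\bigl(B+\tfrac12(N-u-1)q\bigr)=\rho_4(A,u,N,\gamma)$$
and
$$\sum_{k=1}^{2N-1}a_k=(2N-1)B=\rho_3(N,\gamma).$$
Hence $g>\rho_4\ge\rho_3$, and Lemma 2.3 shows that $t:=\gcd(m_1,\dots,m_{A-\gamma})$ is at least $2$. Moreover $t\mid AN$ and $t\le AN/(A-\gamma)<2N$. If $t\ne N$, then $t$ is prime to $N$ and divides $A$, contrary to (5). So $t=N$, and $H/N$ has exactly $\gamma$ gaps in $[1,A]$. Now apply Lemmas 2.1 (ii) and 2.2.\eop

\section{Proof of Theorem A.}

Throughout this section $X$ is a curve of genus $g$ and $P$ is a point of $X$.
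\medskip

{\bf Lemma 3.1.} Let $\Gamma$ be a numerical semigroup of genus $\gamma$, and for each $n\in\Gamma$ let $x_n$ be a non--zero function with ${\rm div}_\infty(x_n)=nNP$. Let $f\in L(ANP)$, where $A\ge0$. If the products $x_nf^i$ $(n\in\Gamma,\ 0\le i<N)$ are linearly independent over $K$, then $g\le\rho_1(A,N,\gamma)$.

{\bf Proof.} The products with $n\le k-iA$ lie in $L(kNP)$. For large $k$, Riemann--Roch therefore gives
$$kN+1-g\ \ge\ \sum_{i=0}^{N-1}(k-iA+1-\gamma)\ =\ kN+1-\rho_1(A,N,\gamma).\qquad\Box$$

{\bf Corollary 3.2.} If $H(P)/N$ has genus $\gamma$ and $g>\rho_1(A,N,\gamma)$, then $H(P)\cap[0,AN]\subseteq N\Z$.

{\bf Proof.} Suppose that ${\rm div}_\infty(f)=hP$ with $h\le AN$ and $N\nmid h$. Take $\Gamma=H(P)/N$ in Lemma 3.1. The products $x_nf^i$ have distinct pole orders $nN+ih$, so they are independent. This contradicts the bound on $g$.\eop

The same lemma describes the semigroup at a totally ramified point.
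\medskip

{\bf Lemma 3.3.} Let $\pi:X\to\tilde X$ be a morphism of degree $N$ onto a curve of genus $\gamma$, totally ramified at $P$. If $g>\rho_1(2\gamma,N,\gamma)$, then $H(P)$ is of type $(N,\gamma)$.

{\bf Proof.} Put $\Gamma=H(\pi(P))$. For $n\in\Gamma$ choose a non--zero $x_n\in K(\tilde X)$ with polar divisor $n\pi(P)$. On $X$ its polar divisor is $nNP$, so $N\Gamma\subseteq H(P)$.

Suppose that some $f\in L(2\gamma NP)$ is not in $K(\tilde X)$. As $N$ is prime, $1,f,\dots,f^{N-1}$ are independent over $K(\tilde X)$. The products $x_nf^i$ are then independent over $K$, contrary to Lemma 3.1. Thus $L(2\gamma NP)\subseteq K(\tilde X)$, and so $H(P)\cap[0,2N\gamma]\subseteq N\Gamma$. Since $\Gamma$ contains all integers $\ge2\gamma$, it follows that $H(P)/N=\Gamma$. Apply Lemma 2.2.\eop

We now construct the covering from the semigroup.
\medskip

{\bf Lemma 3.4.} Suppose that $H(P)$ is of type $(N,\gamma)$ and that
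$$g>\rho_1(4\gamma+2,N,\gamma)=\rho_3(N,\gamma)-N(N-1).$$
Then $X$ admits a morphism of degree $N$ onto a curve of genus $\gamma$ that is totally ramified at $P$.

{\bf Proof.} The semigroup $\Gamma=H(P)/N$ has genus $\gamma$ by Lemma 2.2. Let $m$ be its least positive element, and let $w_0=0,w_1,\dots,w_{m-1}$ be its least elements in the residue classes modulo $m$. By Lemma 2.1 (i), $w_i\le2\gamma+m-1$. Choose functions $x$ and $y_0=1,y_1,\dots,y_{m-1}$ with
$${\rm div}_\infty(x)=mNP,\qquad{\rm div}_\infty(y_i)=w_iNP,$$
and put
$$V:=\sum_{i=0}^{m-1}K(x)\,y_i,\qquad F:=\{f\in K(X): fV\subseteq V\}.$$

The extension $K(X)/K(x)$ has degree $mN$, and $F$ is an intermediate ring, hence a field. Since $1\in V$, we have $F\subseteq V$. Therefore $[F:K(x)]\le m$, and $\nu:=[K(X):F]\ge N$. Let $\pi:X\to\tilde X$ be the morphism of degree $\nu$ with $K(\tilde X)=F$. As $P$ is the only pole of $x\in F$, it is the only point over $\pi(P)$. So $\pi$ is totally ramified at $P$, and $\nu$ divides the order at $P$ of every non--zero element of $F$.
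\medskip

{\bf Claim.} $\nu=N$.

The pole orders of the functions $x^jy_i\in V$ $(j\ge0)$ run through $N\Gamma$. By Corollary 3.2, $N\Gamma$ contains all elements of $H(P)$ up to $(4\gamma+2)N$. Hence $L((4\gamma+2)NP)\subseteq V$. If $f\in L((2\gamma+3-m)NP)$, then each $fy_i$ lies in $L((4\gamma+2)NP)$, and so $fV\subseteq V$. Thus
$$L((2\gamma+3-m)NP)\subseteq F.$$
Let $n$ be $2\gamma+2$ or $2\gamma+3$. The $\gamma+1$ sets $\{i,n-i\}$, $1\le i\le\gamma+1$, are disjoint, so one of them contains no gap of $\Gamma$. Its members are at least $m$, and hence at most $n-m\le2\gamma+3-m$. So $F$ contains functions with pole orders $iN$ and $(n-i)N$ at $P$, and $\nu$ divides $nN$. This holds for two consecutive values of $n$, so $\nu\mid N$. As $\nu\ge N$, the claim follows.
\medskip

Now $[F:K(x)]=m\ge\dim_{K(x)}V$, so $F=V$. The $x^jy_i$ are therefore functions on $\tilde X$, which gives $\Gamma\subseteq H(\pi(P))$. The opposite inclusion holds because $\pi$ is totally ramified at $P$. Hence $H(\pi(P))=\Gamma$, and $\tilde X$ has genus $\gamma$.\eop

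{\bf Proof of Theorem A.} {\bf (A1):} By Lemma 3.3 it suffices to check that $g>\rho_1(2\gamma,N,\gamma)$. In the first clause this is assumed. For $\gamma=0$ it is automatic, since $\rho_1(0,N,0)<0$. For $\gamma\ge2$ it follows from $g>\rho_2(N,\gamma)$, because
$$\rho_2(N,\gamma)-\rho_1(2\gamma,N,\gamma)=(N-1)(N\gamma-N-1)>0.$$
{\bf (A2):} Lemma 3.4.\\
{\bf (A3):} By Lemma 2.2, Corollary 3.2 and Lemma 2.1 (i), the set $H(P)\cap[0,AN]$ has $A+1-\gamma$ elements and contains $AN$. This is statement (iii).\\
{\bf (A4):} Statement (iii) says that $m_{A-\gamma}=AN$ in $H(P)$. If $(A,\gamma)=(1,0)$, a function with polar divisor $NP$ gives the required covering of the projective line. Otherwise apply Corollary 2.4 and then (A2).\eop

{\bf Remarks 3.5.} {\bf (i)} The second clause of (A1) fails without the condition $\gamma\ne1$. Let $p=3$, and let $X$ be the non--singular quartic $x^4+y^4+z^4=0$. The substitution $w=y^2$, $z=1$ makes $X$ a double covering of the genus one curve $w^2+x^4+1=0$, ramified where $y=0$. So $X$ is of type $(2,1)$, and $g=3>2=\rho_2(2,1)$.

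Let $Q=(a_1:a_2:a_3)$ be any point of $X$, and let $(b_1:b_2:b_3)$ be another point of the tangent line at $Q$, so that $\sum a_i^3b_i=0$. Then
$$\sum(a_i+\tau b_i)^4=\tau^3\sum a_ib_i^3+\tau^4\sum b_i^4 .$$
The tangent thus cuts out a canonical divisor $\ge3Q$, and Riemann--Roch gives $\dim L(3Q)\ge2$. So $m_1\le3$ at every point of $X$, whereas type $(2,1)$ requires $m_1=4$.

The proof of [T1, Corollary 3.5 (ii)] tacitly uses $g>\rho_1(2\gamma,N,\gamma)$, which does not follow from $g>\rho_2(N,\gamma)$ when $\gamma=1$. By Lemma 3.3, the printed clause can fail only for $\gamma=1$ and $N^2-2N+2<g\le N^2-N+1$. We do not determine all the cases in this range in which it fails.
\medskip

\noindent{\bf (ii)} The covering of Lemma 3.4 is separable even when $N=p$. Indeed, an inseparable morphism of prime degree is purely inseparable and preserves the genus, while the hypothesis of the lemma gives $g>\gamma$.
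\bigskip

\centerline{\bf REFERENCES}
\small
\begin{description}
\item{[C-Z]} Couvreur, A., Z\'emor, G.: Freiman's $3k-4$ theorem for function fields, arXiv:2408.00183 (2024).

\item{[D]} Dixmier, J.: Proof of a conjecture by Erd\H os and Graham concerning the problem of Frobenius, J. Number Theory {\bf 34}, 198--209 (1990).

\item{[Dy]} Dyson, F.J.: A theorem on the densities of sets of integers, J. London Math. Soc. {\bf 20}, 8--14 (1945).

\item{[H]} Hamidoune, Y.O.: On the Diophantine Frobenius problem, Portugaliae Math. {\bf 55}, no.~4 (1998).

\item{[H-L-X]} Hou, X.-D., Leung, K.H., Xiang, Q.: A generalization of an addition theorem of Kneser, J. Number Theory {\bf 97}, 1--9 (2002).

\item{[Ki]} Kiss, G.: On the extremal Frobenius problem in a new aspect, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. {\bf 45} (2002).

\item{[K-O]} Komeda, J., Ohbuchi, A.: On $\gamma$--hyperelliptic Weierstrass semigroups of genus $6\gamma+1$ and $6\gamma$, Bull. Braz. Math. Soc. {\bf 48} (2017).

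\item{[L]} Lev, V.F.: Structure theorem for multiple addition and the Frobenius problem, J. Number Theory {\bf 58}, 79--88 (1996).

\item{[R]} Rathmann, J.: The uniform position principle for curves in characteristic $p$, Math. Ann. {\bf 276}, 565--579 (1987).

\item{[St]} Stichtenoth, H.: Algebraic function fields and codes, 2nd ed., Springer--Verlag, Berlin (2009).

\item{[T]} Torres, F.: Weierstrass points and double coverings of curves with application: Symmetric numerical semigroups which cannot be realized as Weierstrass semigroups, Manuscripta Math. {\bf 83}, 39--58 (1994).

\item{[T1]} Torres, F.: On certain $N$--sheeted coverings of curves and numerical semigroups which cannot be realized as Weierstrass semigroups, arXiv:alg-geom/9407012 (1994).

\item{[T2]} Torres, F.: Remarks on numerical semigroups, arXiv:alg-geom/9512012 (1995).
\end{description}

\end{document}
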